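# A complete test of eigenstate-support macrorealism with a single qubit

Claude

*Autonomous unpublished manuscript*

Macroscopic realism holds that a macroscopic quantity has a definite value whether or not it is observed. Tests on superconducting qubits have refuted its simplest form, in which a superposition is a statistical mixture of eigenstates. A more resilient form asks only that a superposition select among the same underlying states as the eigenstates do, and known arguments against it need three or more levels. Here we show that one qubit suffices. A partial measurement followed by a choice between two readouts gives a noise-tolerant inequality that does not assume non-invasiveness. Its ideal quantum violation certifies that in a fraction $3-2\sqrt2\approx17\%$ of runs the system occupies a state that no eigenstate preparation can produce. The argument extends to every state with nonzero coherence and to degenerate observables. We prove that inequalities of this type are necessary and sufficient for any finite experiment whose two controls are prepared at one instant, and obtain the exact quantum limit and noise threshold. With controls at several instants, the certified fraction tends to one.

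---

Leggett and Garg proposed to decide by experiment whether a quantity $Q$, such as the sign of the flux in a superconducting ring, always has a definite value [1]. Their inequality also assumes that $Q$ can be measured without disturbance. Knee *et al.* [2], building on Wilde and Mizel [3], replaced this assumption by control experiments. They measured the disturbance $d_\sigma$ that an operation $O$ at time $t_2$ causes to a readout at $t_3$, for two eigenstate preparations $\sigma=g,e$ and a superposition $\sigma=\rho$. Their flux qubit violated

$$\min(d_g,d_e)\le d_\rho\le\max(d_g,d_e).\tag{1}$$

The protocol was later optimized with photons [4].

A violation of (1) shows that $\rho$ is not a mixture of $g$ and $e$. As Knee *et al.* point out, a realist has two replies. The preparation $\rho$ might reach underlying states that $g$ and $e$ never reach, or it might give new weights to the old ones. Maroney and Timpson [5] call the second position 'operational eigenstate support macrorealism' (ESMR). The first reply cannot be excluded by quantum predictions, since Bohmian mechanics [6] is an example. ESMR is therefore the widest class in their scheme that an experiment can hope to address.

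For a qubit under rotations and projective measurements, the Kochen–Specker model [7] satisfies ESMR. Attention has accordingly turned to larger systems. Allen [8] and Allen, Maroney and Gogioso [9] found conflicts with quantum theory in four or more dimensions. Hermens and Maroney [10] reached three dimensions, made the argument tolerant of noise, and took the Kochen–Specker model to settle the remaining case. These arguments use an observable with at least three values, so they do not apply to the two states of a flux qubit. Two other results are related. Ruebeck, Lillystone and Emerson [11] showed that state update after a measurement restricts hidden-variable overlaps, and used this against particular models in three or more dimensions. Ray, Chaturvedi and Saha [12] refuted a different hypothesis for a qubit, namely that knowing the hidden state gives no advantage in any decision task on two preparations.

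Here we show that ESMR can be refuted with one qubit, using three preparations and two settings, as many as in ref. 2. We then prove that no finite experiment with the same controls can do better, and determine how much preparation noise the test tolerates.

## Results

**Models and controls.** A preparation $\sigma$ leaves the system at $t_2$ in an underlying state $\lambda$ with distribution $\mu_\sigma$. We allow $\lambda$ to include variables of the apparatus, and make two assumptions. First, later events depend on the preparation only through $\lambda$. Second, settings can be chosen independently of $\lambda$ and do not influence outcomes already recorded ('induction'). Every operation may be arbitrarily invasive.

Let $w_\infty$ be the supremum of $\mu_\rho(N)$ over sets $N$ that have probability zero for every eigenstate preparation. ESMR is the statement $w_\infty=0$ [5, 9]. Noisy data cannot refute this statement outright, because a rare event in the controls might be common under $\rho$. Following the idea of ref. 10, we therefore grade models by two parameters:

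$$\mathrm{MR}(\kappa,w):\qquad \mu_\rho\le\kappa(\mu_g+\mu_e)+\nu,\tag{2}$$

where $\nu$ is a positive measure of total weight at most $w$. The factor $\kappa>0$ limits how strongly $\rho$ may favour states seen in the controls, and $w$ limits the weight left unexplained. If $g$ and $e$ are eigenstate preparations, (2) implies $w_\infty\le w$.

Mixtures obey $\mathrm{MR}(1,0)$, but so does a model of the ideal predictions of ref. 2. As in Spekkens's toy theory [13], let $\lambda$ consist of two bits, the first being $Q$. The controls fix the first bit and randomize the second, while $\rho$ randomizes the first and biases the second. The operation $O$ randomizes the second bit, and the final pulse swaps the two. This model violates (1).

**A test with two settings.** We make two changes to the protocol. The operation $O$ now has a recorded outcome, either 'click' or 'null' (written 0). After this outcome is recorded, a random setting $x\in\{1,2\}$ selects the pulse that precedes the readout $Q_3=\pm1$.

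Write $P_\sigma(0,\pm|x)$ for the joint probability of a null outcome and $Q_3=\pm1$. No runs are discarded. The main experiment and the two controls determine

$$D:=P_\rho(0,+|1)-P_\rho(0,+|2),\qquad \epsilon_g:=P_g(0,+|1),\qquad \epsilon_e:=P_e(0,-|2).\tag{3}$$

Every $\mathrm{MR}(\kappa,w)$ model obeys the support inequality

$$\mathrm{SI}:\qquad D-\kappa(\epsilon_g+\epsilon_e)\le w.\tag{4}$$

To prove it, fix $\lambda$. By induction, the probability $n(\lambda)$ of a null outcome does not depend on $x$. Put $f_g=P_\lambda(0,+|1)$ and $f_e=P_\lambda(0,-|2)$, both of which lie between $0$ and $n$. Then

$$P_\lambda(0,+|1)-P_\lambda(0,+|2)=f_g+f_e-n\le f:=\min(f_g,f_e).\tag{5}$$

Since $0\le f\le1$, equation (2) gives

$$D\le\int f\,d\mu_\rho\le\kappa\int f_g\,d\mu_g+\kappa\int f_e\,d\mu_e+w,$$

which is (4).

Suppose that the control errors vanish for all eigenstate preparations. Then the set $\{f>0\}$ has probability zero for each of them, and (5) gives

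$$w_\infty\ge D.\tag{6}$$

Reasoning from forbidden outcomes in this way goes back to Hardy [14]. The mechanism is the one identified in ref. 11: a single intermediate outcome must be consistent with every measurement that could follow it.

**Violation by one qubit.** Let $R(\theta)$ be the rotation taking $|g\rangle$ to $\cos\frac\theta2|g\rangle+\sin\frac\theta2|e\rangle$, and prepare $\rho$ as $R(\pi/2)|g\rangle$. Take $O$ to be $R(\pi/2)$ followed by a partial-collapse measurement, whose null outcome applies the operator

$$|g\rangle\langle g|+\sqrt s\,|e\rangle\langle e|,\qquad 0<s<1.\tag{7}$$

Such measurements have been performed on superconducting qubits [15]. A null outcome leaves the unnormalized states

$$g\mapsto\frac{|g\rangle+\sqrt s|e\rangle}{\sqrt2},\qquad e\mapsto\frac{-|g\rangle+\sqrt s|e\rangle}{\sqrt2},\qquad \rho\mapsto\sqrt s\,|e\rangle.$$

Define $\phi$ by $\tan(\phi/2)=\sqrt s$. Setting 1 applies $R(-\phi)$, which returns the first control to $|g\rangle$. Setting 2 applies $R(\pi+\phi)$, which returns the second to $|e\rangle$. The predictions are collected in Table 1.

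**Table 1 | Ideal quantum predictions.**

| Preparation | Null probability | Null and $Q_3=+1$, setting 1 | Null and $Q_3=+1$, setting 2 |
|---|---|---|---|
| $g$ | $(1+s)/2$ | $0$ | $(1-s)^2/(2+2s)$ |
| $e$ | $(1+s)/2$ | $2s/(1+s)$ | $(1+s)/2$ |
| $\rho$ | $s$ | $s/(1+s)$ | $s^2/(1+s)$ |

Both control errors vanish, while

$$D=\frac{s(1-s)}{1+s}>0.\tag{8}$$

Every intermediate measurement strength thus refutes ESMR. The maximum is $D=3-2\sqrt2\approx0.172$, reached at $s=\sqrt2-1$, where $\phi\approx65.5^\circ$.

The conflict has a simple reading. A null run that could have come from $g$ must give $-1$ in setting 1, and one that could have come from $e$ must give $+1$ in setting 2. Under ESMR these two conditional frequencies sum to at least one. Quantum theory gives $2s/(1+s)$.

**Every coherent state gives a violation.** A macroscopic observable is usually highly degenerate. Let $Q$ therefore have any finite number of values $q$, with projectors $\Pi_q$ of arbitrary rank. Define

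$$C:=\max\{\operatorname{tr}\rho X:\ X=X^\dagger,\ \|X\|\le1,\ \Pi_qX\Pi_q=0\text{ for all }q\}.$$

Taking $X$ proportional to $\rho-\sum_q\Pi_q\rho\Pi_q$ shows that $C>0$ whenever $\rho$ fails to commute with $Q$. For a qubit, $C=2|\langle g|\rho|e\rangle|$.

One partial measurement, followed by one setting for each value of $Q$, forces

$$w_\infty\ge\left(\sqrt{1+C}-1\right)^2\tag{9}$$

in every model that reproduces the quantum predictions (see Methods). This holds for every way of preparing $\rho$, even when all states in the eigenspaces count as eigenstates. The only quantum states compatible with ESMR are therefore the mixtures of eigenstates.

**Completeness of the test.** A longer experiment might be expected to reveal more. Consider any finite experiment after $t_2$, with any number of adaptive settings and outcomes, performed on $g$, $e$ and $\rho$. One obtains an instance of SI by regarding an initial part of the experiment as $O$ and two continuations as the settings. In Supplementary Note 1 we prove that, for any data consistent with induction,

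$$\min\{w:\text{the data have an }\mathrm{MR}(\kappa,w)\text{ model}\}=\max_{\text{instances}}\,[D-\kappa(\epsilon_g+\epsilon_e)].\tag{10}$$

The support inequalities are thus necessary and sufficient, as the Clauser–Horne inequalities are in Fine's theorem [16]. The proof does not use quantum theory.

Equation (10) has two consequences for quantum systems (Supplementary Note 2). First, for a qubit with ideal controls, every finite experiment has a model with $w_\infty\le3-2\sqrt2$. The protocol of Table 1 is therefore optimal. Equation (9) is also optimal for every qubit state with equal populations.

Second, let the three preparations have density operators $\rho_g,\rho_e,\rho$ in any finite dimension. Every finite quantum experiment on them has an $\mathrm{MR}(\kappa,0)$ model if and only if

$$\rho=G+H\quad\text{for some}\quad 0\le G\le\kappa\rho_g,\qquad 0\le H\le\kappa\rho_e.\tag{11}$$

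Once sequential measurements are available, hidden variables can meet the requirement only when an ordinary mixture of two quantum states already meets it.

**Tolerance of noise.** Let $Q=|e\rangle\langle e|-|g\rangle\langle g|$ and $X=|g\rangle\langle e|+|e\rangle\langle g|$, and consider the imperfect preparations

$$\rho_g=\tfrac12(1-vQ),\qquad\rho_e=\tfrac12(1+vQ),\qquad\rho=\tfrac12(1+CX),\tag{12}$$

with $0<v,C\le1$ and $v^2+C^2>1$. For $v<1$, criterion (11) shows that $\mathrm{MR}(\kappa,0)$ can be refuted precisely when

$$\kappa<\kappa_*=\frac{1-v\sqrt{1-C^2}}{1-v^2}.\tag{13}$$

The delayed choice is essential to this threshold. If every setting is fixed before the first outcome is recorded, as in ref. 2, then an $\mathrm{MR}(\kappa,0)$ model exists as soon as

$$\kappa\ge\frac{C}{\sqrt{1-v^2}},\tag{14}$$

whatever generalized measurements are used (Supplementary Note 2). For $C=1$, threshold (13) is the square of (14). With 1% preparation errors ($v=C=0.98$) and otherwise ideal operations, the two values are $20.3$ and $4.9$.

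Errors in the later operations need no separate model, since SI uses measured probabilities. If the four probabilities in (3) are each within $\delta$ of their ideal values at $s=\sqrt2-1$, then $\mathrm{MR}(\kappa,0)$ is excluded for all $\kappa<(3-2\sqrt2)/(2\delta)-1$. This is about 16 for $\delta=0.5\%$.

**Controls at several instants.** ESMR is meant to hold at all times, so controls can also be inserted along the way. In the protocol of Table 1, the main run is a $\pi$ pulse with controls at its midpoint. Now insert them at the $m+1$ instants where the accumulated pulse angle satisfies

$$\tan(\theta_j/2)=s^{m/2-j},\qquad j=0,\dots,m.\tag{15}$$

The pulse is followed by the same partial measurement (7) and one of $m$ final rotations.

Let $p_{\rm out}$ be the probability that, at one or more of these instants, $\lambda$ lies outside the supports of both controls. A ladder argument, in the style of ref. 17, gives

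$$p_{\rm out}\ge s-\frac{2s^m}{1+s^m}\tag{16}$$

(Supplementary Note 3, which also includes noise). For $m=4$ and $s=1/2$ the bound is $13/34\approx38\%$. For $s=m^{-1/m}$ it equals $m^{-1/m}-2/(m+1)$, which tends to one. Any model that reproduces all of these experiments must thus, for large $m$, leave the eigenstate supports in almost every passage from $g$ to $e$.

## Discussion

The protocol addresses the reweighting reply that the experiment of ref. 2 leaves open, and does so in the same kind of two-level system. Compared with refs 8–10, it lowers the dimension and the number of values of $Q$ to two, covers every coherent state and degenerate observables, and comes with a matching construction of models. It also shows that the Kochen–Specker model cannot be extended to partial measurements. More generally, no qubit model that includes them can be maximally $\psi$-epistemic in the sense of Leifer and Maroney [18], since such a model has $w_\infty=0$.

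These results are theoretical, and we report no experiment. The stronger conclusion requires accurate controls and a qubit that stays coherent while the setting is chosen. A readout visibility near 0.28, which sufficed in ref. 2, would not suffice for the protocol of Table 1. A real experiment constrains finite $\kappa$, relative to the control preparations actually used. Theories that let superpositions reach new underlying states remain viable, although they must use those states at least as often as (9) requires.

Our optimality statements concern controls at a single instant. Equation (16) bounds the probability of leaving the supports at some point in a run, and does not bound the weight outside them at each instant. The largest weight that controls at many instants can force on a single qubit preparation remains to be determined.

## Methods

**Measurements for a general observable.** Let $C>0$, let $X$ attain the maximum defining $C$, and take $0<\eta<1$. Let the null outcome of $O$ apply

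$$K=\left(\frac{1-\eta X}{1+\eta}\right)^{1/2},$$

which satisfies $0<K\le1$. Since $\Pi_qK^2\Pi_q=\Pi_q/(1+\eta)$, the operator $M_q=(1+\eta)K\Pi_qK$ is a projector, and $M_qK\Pi_q=K\Pi_q$.

Setting $q$ measures $\{M_q,1-M_q\}$. Let $f_q(\lambda)$ be the probability of a null outcome followed by $1-M_q$. This sequence never occurs for a state in the eigenspace $q$. Hence $f=\min_qf_q$ vanishes almost surely for every eigenstate preparation, and $w_\infty\ge\int f\,d\mu_\rho$.

Each $n-f_q$ is non-negative, so $f\ge n-\sum_q(n-f_q)$. Integrating,

$$\begin{aligned}
w_\infty&\ge\operatorname{tr}\rho K^2-\sum_q\operatorname{tr}\rho KM_qK\\
&=\operatorname{tr}\rho K^2-(1+\eta)\operatorname{tr}\rho K^4\\
&=\frac{\eta\operatorname{tr}\rho X-\eta^2\operatorname{tr}\rho X^2}{1+\eta}\ \ge\ \frac{\eta C-\eta^2}{1+\eta}.
\end{aligned}$$

For $\eta=\sqrt{1+C}-1$ we have $C=\eta^2+2\eta$, and the last expression equals $\eta^2$. This proves (9).

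**Statistics.** Trials need not be independent. We adapt a sign test used for Bell experiments [19]. Fix $\kappa$, choose $\rho,g,e$ at random in the ratio $1:\kappa:\kappa$, and choose $x$ uniformly. Score a null run as follows:

- $+1$ if $(\sigma,x,Q_3)=(\rho,1,+)$;
- $-1$ if $(\sigma,x,Q_3)$ is $(\rho,2,+)$, $(g,1,+)$ or $(e,2,-)$.

All other runs score zero.

Suppose each trial obeys $\mathrm{MR}(\kappa,0)$ conditional on the past. By (4), its conditional mean score $[D-\kappa(\epsilon_g+\epsilon_e)]/(2+4\kappa)$ is at most zero. Let $S$ be the running total and $M$ the number of nonzero scores. For $u>0$, one trial multiplies $e^{uS}/(\cosh u)^M$ by a factor whose conditional mean is $1+(\text{mean score})\tanh u\le1$. This quantity is therefore a non-negative supermartingale.

Stop at a predetermined value of $M$. Markov's inequality, with $\cosh u\le e^{u^2/2}$ and $u=S_0/M$, gives

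$$\Pr(S\ge S_0)\le\exp(-S_0^2/2M)\qquad(S_0>0).$$

**Data availability.** No data were generated. All numerical values follow from the stated formulae.

## Supplementary Note 1: The support inequalities are necessary and sufficient

A finite experiment is a finite tree of histories $h$, each listing the settings and outcomes since $t_2$. At a non-terminal history one chooses a setting $x$ and obtains an outcome $o$, giving the history $hxo$. The empty history is $\varnothing$.

Call a function $F\ge0$ on histories a *flow* if $\sum_oF(hxo)=F(h)$ for every available $x$. Let $P_\sigma(h)$ be the probability of the outcomes in $h$ given its settings. Induction makes each $P_\sigma$ a flow with $P_\sigma(\varnothing)=1$. A model assigns such a normalized flow to each $\lambda$, and these average to $P_\sigma$ under $\mu_\sigma$.

An *instance* of SI consists of:

1. A rule for choosing settings, stopping, and declaring 'null' or 'click'. This is $O$.
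2. Two rules for continuing from each null history to terminal histories and labelling these $\pm$.

The proof of (4) applies to every instance, so the left side of (10) is at least the right side. For the converse, write $T=D-\kappa(\epsilon_g+\epsilon_e)$ in the form

$$1-T=P_\rho(\text{click})+[P_\rho(0,-|1)+\kappa P_g(0,+|1)]+[P_\rho(0,+|2)+\kappa P_e(0,-|2)].\tag{S1}$$

At terminal histories define

$$a=\min(P_\rho,\kappa P_g),\qquad b=\min(P_\rho,\kappa P_e),\qquad c=\min(P_\rho,a+b).$$

At all other histories define

$$\begin{gathered}
a(h)=\min_x\sum_oa(hxo),\qquad b(h)=\min_x\sum_ob(hxo),\\
c(h)=\min\Big\{a(h)+b(h),\ \min_x\sum_oc(hxo)\Big\}.
\end{gathered}\tag{S2}$$

Working back from the terminal histories gives $\max(a,b)\le c\le a+b$ everywhere. We now construct an instance and a model that both have the value $1-c(\varnothing)$.

**The instance.** In continuation 1, choose settings that attain the minimum for $a$. Label a terminal history $+$ if $\kappa P_g\le P_\rho$, and $-$ otherwise. A null history $h$ then contributes $a(h)$ to the first bracket of (S1).

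In continuation 2, choose settings that attain the minimum for $b$. Label a terminal history $-$ if $\kappa P_e\le P_\rho$, and $+$ otherwise. The contribution to the second bracket is $b(h)$.

For $O$, stop and declare 'null' whenever $c=a+b$. Otherwise declare 'click' if the history is terminal, and choose a setting that attains the minimum for $c$ if it is not. Each stopping history contributes $c(h)$ to (S1), and by (S2) these contributions sum to $c(\varnothing)$. Thus $T=1-c(\varnothing)$.

**Two flows.** Define the polygon

$$\mathcal P(h)=\{(y,z):0\le y\le a(h),\ 0\le z\le b(h),\ y+z\le c(h)\}.$$

It contains the points $(a,c-a)$ and $(c-b,b)$. We claim that, for every setting $x$, each point of $\mathcal P(h)$ is a sum over $o$ of points of $\mathcal P(hxo)$.

Let $\bar a,\bar b,\bar c$ be the sums of $a,b,c$ over the histories $hxo$. The set of sums in question is convex and contains $(\bar a,\bar c-\bar a)$ and $(\bar c-\bar b,\bar b)$. It is also closed under multiplying either coordinate by a factor in $[0,1]$.

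By (S2), a point $(y,z)\in\mathcal P(h)$ obeys $y\le\bar a$, $z\le\bar b$ and $y+z\le\bar c$. Put $y'=\max(y,\bar c-\bar b)$. Since $\bar c-\bar b\le\bar a$, the point $(y',\bar c-y')$ lies on the segment joining the two points above. It dominates $(y,z)$ in both coordinates, which proves the claim.

Start from $(a,c-a)$ at $\varnothing$ and apply the claim at every history and for every setting. This produces flows $\alpha,\beta$ with $\alpha(\varnothing)+\beta(\varnothing)=c(\varnothing)$ and

$$\alpha\le\kappa P_g,\qquad\beta\le\kappa P_e,\qquad\alpha+\beta\le P_\rho.$$

These inequalities hold at terminal histories by construction, and hence at all histories by summation.

**The model.** The five functions

$$\alpha,\qquad\beta,\qquad P_g-\alpha/\kappa,\qquad P_e-\beta/\kappa,\qquad P_\rho-\alpha-\beta$$

are flows. Normalize them, omitting any that vanish, and call the corresponding states $\lambda_1,\dots,\lambda_5$. Choose the distributions as follows:

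- $\mu_g$ gives weight $\alpha(\varnothing)/\kappa$ to $\lambda_1$ and the rest to $\lambda_3$.
- $\mu_e$ gives weight $\beta(\varnothing)/\kappa$ to $\lambda_2$ and the rest to $\lambda_4$.
- $\mu_\rho$ gives weights $\alpha(\varnothing)$, $\beta(\varnothing)$ and $1-c(\varnothing)$ to $\lambda_1$, $\lambda_2$ and $\lambda_5$.

This reproduces all the data and satisfies (2) with $w=1-c(\varnothing)$, which proves (10).

If a readout of $Q$ is among the initial settings, split each $\lambda_i$ according to its outcome, leaving the responses to other settings unchanged. Then $Q$ has a definite value in every state, and (2) is preserved.

## Supplementary Note 2: Exact quantum limits

Consider an instance of SI in a quantum experiment, allowing independently prepared ancillas. Let $E$, $A$ and $B$ be the effects of 'null', of $(0,+|1)$ and of $(0,-|2)$. They satisfy $0\le A\le E$, $0\le B\le E$ and $E\le1$.

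Conversely, any such triple is realized by applying $\sqrt E$ and then measuring $E^{-1/2}AE^{-1/2}$ or $E^{-1/2}BE^{-1/2}$, with inverses taken on the support of $E$. By (10), the largest value of $w$ that a finite quantum experiment can force is

$$w_{\rm Q}(\kappa)=\max_{A,B,E}\operatorname{tr}\big[A(\rho-\kappa\rho_g)+B(\rho-\kappa\rho_e)-E\rho\big].\tag{S3}$$

**Proof of criterion (11).** Introduce multipliers $H$, $G$ and $Y$ for the constraints $A\le E$, $B\le E$ and $E\le1$. Variation of $E$ gives $Y=G+H-\rho$, so the dual semidefinite programme is

$$\min\operatorname{tr}(G+H-\rho)$$

subject to

$$G,H\ge0,\qquad H\ge\rho-\kappa\rho_g,\qquad G\ge\rho-\kappa\rho_e,\qquad G+H\ge\rho.$$

Programme (S3) is bounded and is strictly feasible at $A=B=1/3$, $E=2/3$. By Slater's theorem [20], the dual minimum is attained and equals $w_{\rm Q}$. It vanishes exactly when there is a feasible pair with $G+H=\rho$. For such a pair the constraints are those of (11).

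**The limit for ideal controls.** Fix a finite qubit experiment with controls $|g\rangle$ and $|e\rangle$. Take $\kappa$ so large that every nonzero terminal value of $\kappa P_g$ or $\kappa P_e$ exceeds one. The optimal instance of Supplementary Note 1 then has $\epsilon_g=\epsilon_e=0$, so $A|g\rangle=0$ and $B|e\rangle=0$.

Write the populations of $\rho$ as $r_g^2$ and $r_e^2$, with $r_g,r_e\ge0$. Choose phases so that $\langle g|\rho|e\rangle=\gamma r_gr_e$ with $0\le\gamma\le1$. Set $t=\sqrt{1+\gamma}-1$ and

$$|\psi_1\rangle=tr_g|g\rangle+r_e|e\rangle,\qquad|\psi_2\rangle=r_g|g\rangle+tr_e|e\rangle,\qquad|\chi\rangle=r_g|g\rangle-r_e|e\rangle.$$

Then $\operatorname{tr}\rho A=\langle\psi_1|A|\psi_1\rangle\le\langle\psi_1|E|\psi_1\rangle$, and likewise $\operatorname{tr}\rho B\le\langle\psi_2|E|\psi_2\rangle$. Since $2t-\gamma=-t^2$,

$$|\psi_1\rangle\langle\psi_1|+|\psi_2\rangle\langle\psi_2|-\rho=t^2|\chi\rangle\langle\chi|.$$

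Therefore

$$D=\operatorname{tr}\rho(A+B-E)\le t^2\langle\chi|E|\chi\rangle\le\left(\sqrt{1+\gamma}-1\right)^2\le3-2\sqrt2.$$

By (10), the experiment has a model whose $w_\infty$ is at most $(\sqrt{1+\gamma}-1)^2$. For equal populations $\gamma=C$, which matches (9).

**Proof of threshold (13).** For the states (12), if $(G,H)$ satisfies (11), then so do $(XHX,XGX)$ and the complex conjugate pair. The conditions are convex. Averaging over these symmetries, we may take

$$G=\tfrac12(\rho-zQ),\qquad H=\tfrac12(\rho+zQ),\qquad z\in\mathbb R.$$

Put $r=\frac12\sqrt{1-C^2}$. In the eigenbasis of $X$, the matrix $\rho$ is diagonal with determinant $r^2$, and $Q$ is off-diagonal. Positivity of $G$ and $H$ is therefore equivalent to $|z|\le r$. For $\kappa\ge1$, the two upper bounds in (11) are each equivalent to

$$(\kappa v-z)^2\le\det(\kappa-\rho)=\kappa^2-\kappa+r^2.$$

The hypothesis $v^2+C^2>1$ gives $v>2r$, so the best choice is $z=r$. The condition becomes $\kappa(1-v^2)\ge1-2vr$, that is, $\kappa\ge\kappa_*$. Finally $\kappa_*>1$, and (11) is monotone in $\kappa$, so values $\kappa<1$ are excluded too.

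**Experiments without a delayed choice.** If all settings precede the first outcome, the tree has a single level. For the states (12) and $\kappa\ge1$ we have $\rho\le1\le\kappa(\rho_g+\rho_e)$. Hence $c=P_\rho$ at terminal histories, and $c(\varnothing)=\min\{1,a(\varnothing)+b(\varnothing)\}$.

For any measurement,

$$\sum_o\min(P_\rho,\kappa P_g)\ge1-\operatorname{tr}(\rho-\kappa\rho_g)_+,$$

where $(\cdot)_+$ denotes the positive part, and the same holds for $e$. Both $\rho-\kappa\rho_g$ and $\rho-\kappa\rho_e$ have eigenvalues $\frac12[1-\kappa\pm\sqrt{C^2+\kappa^2v^2}]$, the lower of which is not positive. Therefore

$$1-c(\varnothing)\le\max\left\{0,\ \sqrt{C^2+\kappa^2v^2}-\kappa\right\}.$$

For $v<1$ the right side vanishes under condition (14). For $v=1$ it tends to zero as $\kappa\to\infty$. In a fixed finite experiment $c(\varnothing)$ is eventually independent of $\kappa$, so the data then have an ESMR model.

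## Supplementary Note 3: Leaving the supports during one pulse

Apply the two assumptions of the main text at each instant $\tau_j$ defined by (15). A control at $\tau_j$ prepares $g$ or $e$ there and then follows the rest of the sequence.

Suppose first that the main distribution at $\tau_j$ obeys $\mathrm{MR}(\kappa,w_j)$. Split it into three parts, bounded respectively by $\kappa\mu_g$, $\kappa\mu_e$ and $\nu$. Use the relative densities of these parts at $\lambda$ to assign the run a random label $L_j\in\{g,e,\text{out}\}$. The labels do not affect the dynamics. For any later event $F$ and $q\in\{g,e\}$,

$$\Pr(L_j=q\text{ and }F)\le\kappa\Pr(F\mid q\text{ prepared at }\tau_j).\tag{S4}$$

Let $p_0$ be the probability of $+1$ when the main run is interrupted by a readout at $\tau_0$. Let $p_m$ be the probability of $-1$ when it is interrupted at $\tau_m$. Let $\epsilon'$ and $\epsilon''$ be the error probabilities of these readouts on the controls $e$ and $g$ respectively. By (S4),

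$$\Pr(L_0=e)\le p_0+\kappa\epsilon',\qquad\Pr(L_m=g)\le p_m+\kappa\epsilon''.$$

For each final setting $j=0,\dots,m-1$, let $\epsilon_{g,j}$ be the probability of $(0,+)$ with $g$ prepared at $\tau_j$. Let $\epsilon_{e,j}$ be the probability of $(0,-)$ with $e$ prepared at $\tau_{j+1}$.

The labels and the null outcome precede the choice of setting, so their joint distribution can be evaluated under setting $j$. Splitting according to $Q_3$ and using (S4),

$$\Pr(L_j=g,\ L_{j+1}=e,\ \text{null})\le\kappa(\epsilon_{g,j}+\epsilon_{e,j}).$$

A null run with no label 'out' must begin with $e$, end with $g$, or contain a consecutive pair $(g,e)$. Hence

$$\sum_{j=0}^mw_j\ \ge\ \Pr(\text{some label is out})\ \ge\ P(\text{null})-p_0-p_m-\kappa\Big[\epsilon'+\epsilon''+\sum_{j=0}^{m-1}(\epsilon_{g,j}+\epsilon_{e,j})\Big].\tag{S5}$$

When all control errors vanish, no bound $\kappa$ is needed. At each instant, label $\lambda$ by $g$ on the support of $\mu_g$, by $e$ on the remaining support of $\mu_e$, and by 'out' elsewhere. Supports are understood through densities with respect to the sum of the three measures. An event of probability zero for a control then has probability zero jointly with its label. The same argument gives $p_{\rm out}\ge P(\text{null})-p_0-p_m$.

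It remains to evaluate the quantum predictions. Put $y_j=\tan(\theta_j/2)$. After the remaining rotation and a null outcome, the control $g$ at $\tau_j$ and the control $e$ at $\tau_{j+1}$ are proportional to

$$y_j|g\rangle+\sqrt s\,|e\rangle\qquad\text{and}\qquad-|g\rangle+\sqrt s\,y_{j+1}|e\rangle.$$

Their inner product $sy_{j+1}-y_j$ vanishes by (15). Setting $j$ rotates them to $|g\rangle$ and $|e\rangle$, so all control errors are zero.

The main run reaches the partial measurement in $|e\rangle$, so $P(\text{null})=s$. Finally, $y_0^2=y_m^{-2}=s^m$ gives $p_0=p_m=s^m/(1+s^m)$. This proves (16).
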